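\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\hat}{\widehat}
\renewcommand{\epsilon}{\varepsilon}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\calA{\mathcal{A}}
\def\calC{\mathcal{C}}
\def\calD{\mathcal{D}}
\def\calE{\mathcal{E}}
\def\calF{\mathcal{F}}
\def\calG{\mathcal{G}}
\def\calI{\mathcal{I}}
\def\calM{\mathcal{M}}
\def\calT{\mathcal{T}}
\def\Hardy{\mathcal{H}}
\numberwithin{equation}{section}

\begin{document}

\title{Super-resolution of finite-valued signals at the Shannon limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
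We determine the exact noise threshold for super-resolution of dense signals with values in a finite alphabet. More precisely, consider a signal on $\Z^d$ whose entries are i.i.d.\ with entropy $H$, observed through a deterministic blur in white Gaussian noise. Let the pass band shrink while the Gaussian capacity per sample tends to $a$. We prove that the information rate tends to $\min(a,H)$. If $a>H$, all but a vanishing fraction of the entries can be recovered. If $a<H$, no decoder is asymptotically better than one that ignores the data. For uniform $\pm1$ entries and an ideal low-pass filter with super-resolution factor $\lambda$, the critical noise level is therefore $2^{-(1+o(1))\lambda^d}$. In the proof, we write the blurred data as a noise-shaping relation whose transfer function tends to an infinite cascade of beta filters, and we show that this cascade wastes no information.
\end{abstract}

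\noindent {\bf Keywords:} Super-resolution, noise shaping, beta expansions, information rate, all-or-nothing transition

\medskip
\noindent {\bf MSC2020:} 94A12, 94A17, 28A80

\section{Introduction}

An instrument of finite aperture discards high frequencies. They can be restored only from prior knowledge of the object, and the usual assumption is that the object is sparse. The noise sensitivity of sparse super-resolution is by now well understood (e.g.\ \cite{Donoho,CF,DN}). Many objects, such as bar codes, binary masks and digital transmissions, are dense but take only a few known values. We ask how much noise can be tolerated when such an object is resolved far below the Rayleigh length.

Let $X=(X_n)_{n\in\Z^d}$ be i.i.d.\ with finite support $\calA\subset\R$, variance $v$ and entropy $H>0$. After subtracting a known constant, we assume $\E X_0=0$. The data are
\begin{equation}\label{eq:model}
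Y:=g*X+Z,
\end{equation}
where $Z$ is standard white Gaussian noise and $g$ is a real sequence whose Fourier transform $\hat g$ is bounded on $\T^d=(\R/\Z)^d$. The noise level is absorbed into $g$. We measure performance by the {\it error rate} and the {\it information rate},
\[
\calE(g):=\inf_D\P\big(D(Y)\neq X_0\big)
\quad\text{and}\quad
\calI(g):=\lim_\Lambda\frac{I(X_\Lambda;Y)}{|\Lambda|},
\]
where $D$ ranges over all decoders and $\Lambda$ over growing cubes. The main example is the ideal low-pass filter with super-resolution factor $\lambda$ and noise level $\epsilon$,
\begin{equation}\label{eq:ideal}
\hat g=\epsilon^{-1}\,{\bf 1}_{[-1/(2\lambda),\,1/(2\lambda)]^d}.
\end{equation}

Counting information gives a necessary condition for recovery. The rate $\calI(g)$ is at most the {\it Gaussian capacity}
\[
\calC(g):=\int_{\T^d}\kappa_g(\theta)\,d\theta,
\quad\text{where}\quad
\kappa_g:=\tfrac12\log\big(1+v|\hat g|^2\big),
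\]
so accurate recovery requires $\calC(g)\geq H-o(1)$. In optics, bounds of this kind go back to Toraldo di Francia \cite{Toraldo}. They are known as the information capacity limit or Shannon's super-resolution limit \cite{CS,Kosarev,Narimanov}. The problem considered in this paper is whether the limit is {\it attained}. Shannon's coding theorem does not answer this question, because nothing in \eqref{eq:model} is available for design. The object is uncoded, and the matrix is a fixed convolution.

Earlier results do not locate the threshold. Levinson, Markel and Triantafillou \cite{LM,LMT} prove uniqueness of binary signals and images from a few noiseless Fourier coefficients, and they investigate stability numerically. Sarangi, Hattori, Komiyama and Pal \cite{SHKP} connect binary super-resolution with beta expansions and obtain stability for a subsampled first-order autoregressive blur. Borwein and Erd\'elyi \cite{BE} show that a nonzero polynomial with coefficients $0,\pm1$ has size at least $e^{-c\lambda}$ somewhere on an arc of length $1/\lambda$. This identifies the scale of the critical noise but not its exponent.

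In communication theory, \eqref{eq:model} is the intersymbol interference channel, for which no formula for $\calI(g)$ is known when the alphabet is finite; see Carmon and Shamai \cite{CSh}. The classical lower bound of \cite{SOW} vanishes for \eqref{eq:ideal}, and the usual substitute is the approximation of Shamai and Laroia \cite{SL}. Sharp all-or-nothing transitions are known for {\it random} measurement matrices (e.g.\ \cite{RXZ}), by arguments that average over the matrix.

We show that the limit is attained in the regime of strong super-resolution. Call a family $(g_\lambda)$ {\it narrow-band with capacity $a$} if, as $\lambda\to\infty$, the measures $\kappa_{g_\lambda}(\theta)\,d\theta$ converge weakly to a finitely supported measure of total mass $a<\infty$. For instance, \eqref{eq:ideal} with $\epsilon=\exp(-a\lambda^d)$ has limit $a\delta_0$. Gaussian blurs and band-pass filters are covered as well. For every such family, every dimension and every finitely supported distribution, we prove that
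\[
\calI(g_\lambda)\to\min(a,H)
\quad\text{and}\quad
\calE(g_\lambda)\to
\begin{cases}
\ 0&\text{if } a>H,\\
\ 1-\max_x\P(X_0=x)&\text{if } a<H.
\end{cases}
\]
Table \ref{table1} compares the first limit with the earlier estimates.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|}
\hline
&limit as $\lambda\to\infty$\\ \hline
Counting upper bound &$\min(a,H)$\\ \hline
Shamai--Ozarow--Wyner lower bound &$0$\\ \hline
Shamai--Laroia approximation &strictly less than $\min(a,H)$\\ \hline
True value (Theorem \ref{thm:rate}) &$\min(a,H)$\\ \hline
\end{tabular}
\caption{The information rate of a narrow-band family with capacity $a>0$. The third entry is the information of a scalar channel with signal-to-noise ratio $e^{2a}-1$.}
\label{table1}
\end{table}

A related construction appears in the work of G\"unt\"urk and Li \cite{GL}, which builds on \cite{CG}. They use beta-quantization to condense redundant, coarsely quantized Fourier samples into a few exponentially accurate ones. Our data satisfy a similar noise-shaping relation, with the finite-valued sequence as the unknown. The resulting question resembles the dimension problem for Bernoulli convolutions, and our solution follows the strategy of Hochman \cite{Hochman}. That strategy combines exponential separation, the Kaimanovich--Vershik inequality \cite{KV} and a central limit theorem. Here the expansion has infinitely many bases, so the finite-dimensional theorems \cite{Hochman,RR} do not apply. We replace their invariant subspaces with divisors of a singular inner function.

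The paper is arranged as follows. Section \ref{sec:method} reviews noise shaping and reduces \eqref{eq:model} to a cascade of beta filters. Section \ref{sec:cascade} contains the main argument and computes the information rate of the cascade in Theorem \ref{thm:cascade}. Section \ref{sec:recovery} deduces the information rate of the blur and recovery above the threshold, in Theorems \ref{thm:rate} and \ref{thm:all}. Section \ref{sec:principle} works out examples. Section \ref{sec:lower} proves impossibility below the threshold in Theorem \ref{thm:nothing}.

We are not aware of an earlier sharp threshold for dense finite-valued signals under a deterministic low-pass blur. The results are information-theoretic and concern the fraction of wrong entries. We do not prove exact recovery of a whole block, a rate of convergence in $\lambda$, or the existence of an efficient decoder.

\section{Proposed method}
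\label{sec:method}

\subsection{Basic notation}

Logarithms are natural. We write $H(\cdot)$ for entropy, $h(\cdot)$ for differential entropy and $I(\cdot\,;\cdot)$ for mutual information. The letters $Z,Z',\dots$ denote standard white Gaussian noises, independent of $X$ and, unless constructed otherwise, of each other. We put
\[
c_\sigma:=h(\sigma Z_0)=\log(\sigma\sqrt{2\pi e})
\quad\text{and}\quad
J(\sigma):=I(X_0;X_0+\sigma Z_0)\leq\frac{v}{2\sigma^2}.
\]

For independent random vectors $A$ and $M$, we have $I(A;M+A)=h(M+A)-h(M)$. This quantity is nonnegative and weakly lower semicontinuous in the law of $A$. It does not increase when an independent vector is added to $M$. Telescoping then gives the Kaimanovich--Vershik inequality: if $M,A_1,\dots,A_k$ are independent,
\begin{equation}\label{eq:KV}
I\Big(\sum_iA_i\,;\,M+\sum_iA_i\Big)\leq\sum_iI(A_i;M+A_i).
\end{equation}

We order $\Z^d$ lexicographically, with the first coordinate least significant. If $\xi$ is a finite-valued field that is jointly stationary with $Y$, the chain rule and martingale convergence give the standard formula
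\begin{equation}\label{eq:past}
\bar H(\xi\,|\,Y):=\lim_\Lambda|\Lambda|^{-1}H(\xi_\Lambda\,|\,Y)=H(\xi_0\,|\,\xi_{<0},Y).
\end{equation}
The limit is unchanged if some components of $Y$ are restricted to $\Lambda$. In this notation, $\calI(g)=H-\bar H(X\,|\,Y)$.

A one-sided sequence $x$ is identified with the formal series $\sum_{t\geq0}x_tz^t$, and $x_{<n}$ denotes its first $n$ terms. Multiplication by a series $f$ acts on $\R^n$ as a lower triangular Toeplitz matrix with determinant $f(0)^n$. These matrices are contractions for all $n$ if and only if $f$ lies in the unit ball of the Hardy space $\Hardy^\infty$.

\subsection{Review of beta noise shaping}

Along each of its chains of samples, a beta-quantizer \cite{CG,GL} produces a sequence $q$ in a finite alphabet that satisfies
\[
y-q=(1-\beta z)u,
\]
where $\beta>1$ and $u$ is bounded. The condensation $Vy:=\sum_{t<n}\beta^{-t}y_t$ nearly annihilates the right side, so that $Vy-Vq=O(\beta^{-n})$. In \cite{GL}, this allows accurate measurements to be read from $q$.

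The relation can also be read the other way. If $y$ is known and $u$ is noise, then we know the beta expansion $Vq$ to accuracy $\beta^{-n}$. This offers up to $\log\beta$ nats per sample about $q$, however large the noise is. The offer may not be realized, since different sequences can have nearly equal expansions.

We normalize the beta filter to have modulus one on the circle, and compose $k$ copies with $\beta^k=e^a$. Then
\[
\Big(\frac{1-\beta z}{\beta-z}\Big)^k\longrightarrow\exp\Big(-a\,\frac{1+z}{1-z}\Big)
\quad\text{as } k\to\infty.
\]
Decay of this type at $z=1$ also appears in G\"unt\"urk's work on $\pm1$ power series \cite{G05}. We will see that the limit and its rotations describe every narrow-band blur.

\subsection{The cascade model}

Let $\calM$ be the set of finitely supported, nonnegative, even measures on $\T$. For $\rho\in\calM$ with total mass $|\rho|$, define the singular inner function
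\[
S_\rho(z):=\exp\Big(-\int_\T\frac{e^{2\pi i\theta}+z}{e^{2\pi i\theta}-z}\,d\rho(\theta)\Big)
=\exp\Big(-|\rho|-2\sum_{j\geq1}\hat\rho(j)z^j\Big).
\]
It has real coefficients, and $S_{\rho+\rho'}=S_\rho S_{\rho'}$.

We use the following consequences of the canonical factorization \cite[Chapter II]{Garnett}. Every nonzero $F\in\Hardy^2$ has a singular measure $\nu_F\geq0$. This measure is additive under multiplication, and $\nu_{S_\rho}=\rho$. If $F\in\Hardy^p$ with $p=2$ or $\infty$, and $\rho\leq\nu_F$, then $F/S_\rho$ belongs to $\Hardy^p$ and has the same norm as $F$.

For $\sigma>0$ and one-sided sequences $X$ and $Z$, the {\it cascade model} is
\[
M:=X+\sigma S_\rho Z.
\]
We define
\begin{equation}\label{eq:hI}
h_n(\rho,\sigma):=h(M_{<n})
\quad\text{and}\quad
I_n(\rho,\sigma):=I(X_{<n};M_{<n})=h_n(\rho,\sigma)-nc_\sigma+n|\rho|.
\end{equation}
Arguments that are held fixed will be omitted.

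\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}[(a)]
\item The limits $\bar h:=\lim h_n/n$ and $\bar I:=\lim I_n/n$ exist, and $I_n/n\leq\bar I\leq H$.
\item If $\rho'\leq\rho$, then $\bar h(\rho)\leq\bar h(\rho')$ and $\bar I(\rho')\leq\bar I(\rho)$. Moreover, $\bar h$ is continuous in total variation.
\item If $\sigma\leq\sigma'$, then $h_n(\sigma)\leq h_n(\sigma')\leq h_n(\sigma)+n\log(\sigma'/\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $X_{<n}$ and $Z_{<n}$, the sequence $(M_{n+t})_{t\geq0}$ is a translate of a copy of $M$. Hence $h_{n+m}\geq h_n+h_m$, and (a) follows from Fekete's lemma and $I_n\leq nH$.

Enlarging the covariance of the Gaussian noise amounts to adding an independent vector. This increases $h_n$ and decreases $I_n$. Together with \eqref{eq:hI}, this observation proves (c). It also proves the inequalities in (b), because $S_{\rho-\rho'}$ is a contraction. They imply $0\leq\bar h(\rho')-\bar h(\rho)\leq|\rho|-|\rho'|$. Comparing two measures with their minimum gives continuity.
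\end{proof}

\subsection{Blurred data as a noise-shaping relation}

Let $(g_\lambda)$ be narrow-band with capacity $a$. The integral of $\kappa_{g_\lambda}$ tends to zero outside any neighborhood of a fixed finite set, so $\hat g_\lambda\to0$ in measure. For each $s>0$, the function $\frac12\log(1+s|\hat g_\lambda|^2)-\kappa_{g_\lambda}$ is uniformly bounded and tends to zero in measure. Thus the weak limit is unchanged if $v$ is replaced by $s$. In particular, it does not depend on the law of $X_0$.

Let $\rho\in\calM$ be the marginal of the weak limit on the first coordinate, so that $|\rho|=a$. We temporarily give the decoder an auxiliary observation
\[
Y':=X+\sigma Z'.
\]

\begin{proposition}\label{prop:transfer}
For every $\sigma>0$,
\[
\liminf_{\lambda\to\infty}\big(H-\bar H(X\,|\,Y,Y')\big)\geq\bar I(\rho,\sigma).
\]
\end{proposition}

\begin{proof}
Write $g=g_\lambda$ and $u:=\frac12\log(1+\sigma^2|\hat g|^2)$. Apply the Fourier multiplier $\sigma^2e^{-2u}\overline{\hat g}$ to $Y$, apply $e^{-2u}$ to $Y'$, and add. The result is $X+\xi$, where $\xi$ is a stationary Gaussian field, independent of $X$, with spectral density $\sigma^2e^{-2u}$.

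We factor this density in the manner of Helson and Lowdenslager \cite{HL}. Let
\[
f(\theta):=\exp\Big(-\hat u(0)-2\sum_{n>0}\hat u(n)e^{2\pi in\cdot\theta}\Big),
\quad\text{so that}\quad |f|=e^{-u}.
\]
Both $f$ and $1/f$ are bounded, and their Fourier coefficients are real and supported on $\{n\geq0\}$. A sum of nonnegative indices lies on the axis $\Z e_1$ only if each summand does. Therefore the coefficients of $f$ on this axis have generating function
\[
f_\lambda(z):=\exp\Big(-\hat u(0)-2\sum_{j\geq1}\hat u(je_1)z^j\Big).
\]
When $u$ is a trigonometric polynomial, these facts follow by expanding the exponential. In general, replace $u$ with its Fej\'er means. The corresponding functions $f^{\pm1}$ are uniformly bounded and converge in measure, hence in $L^2$.

We now have the noise-shaping relation $\xi=\sigma f*Z''$, where $Z''$ is white and $Z''_{<0}$ is determined by $\xi_{<0}$. From $X_{<0}$, $Y$ and $Y'$ we can compute $\xi_{<0}$, and then subtract the contribution of $Z''_{<0}$ from $X+\xi$. On the sites $0,e_1,\dots,(m-1)e_1$, what remains is the one-dimensional vector $(X+\sigma f_\lambda Z'')_{<m}$. These sites are consecutive in our order, so \eqref{eq:past} and the chain rule give
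\[
m\big(H-\bar H(X\,|\,Y,Y')\big)\geq I\big(X_{<m};(X+\sigma f_\lambda Z'')_{<m}\big).
\]
As $\lambda\to\infty$, we have $\hat u(je_1)\to\hat\rho(j)$ for every $j$, so $f_\lambda\to S_\rho$ coefficientwise. The lower limit of the right side is therefore at least $I_m(\rho,\sigma)$. Divide by $m$ and let $m\to\infty$.
\end{proof}

\section{Information rate of the cascade}
\label{sec:cascade}

\subsection{Preliminaries}

We need two analytic facts about $S_\rho$. The first says that distinct words of length $n$ become distinguishable within time $O(n)$. The use of a circle tangent to the unit circle in its proof is borrowed from \cite{BE,BEK}.

\begin{lemma}\label{lem:sep}
For every nonzero $\rho\in\calM$, there is an integer $C\geq1$ with the following property. For all large $n$, every nonzero polynomial $P$ of degree less than $n$ with coefficients in $\calA-\calA$ satisfies
\[
\big\|(S_\rho^{-1}P)_{<n+Cn}\big\|_2\geq n.
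\]
\end{lemma}

\begin{proof}
Let $A_0$ and $A_1$ be the smallest and largest moduli of the nonzero elements of $\calA-\calA$. Take $C=r^3$ for an integer $r\geq4$ to be chosen, and set $N:=Cn$ and $L:=\sqrt N$. After dividing $P$ by a power of $z$, it suffices to reach a contradiction when $P(0)\neq0$ and $x:=(S_\rho^{-1}P)_{<N}$ has norm at most $n$. In that case,
\[
P=S_\rho x-z^Nx'\quad\text{for some } x'\in\Hardy^2\text{ with }\|x'\|_2\leq n.
\]
The rest of the argument uses only the moduli of the coefficients. We may therefore rotate $z$ so that an atom of $\rho$, of mass $b>0$, sits at $z=1$.

Let $z_0:=1-2/L$. On the disc $|z-z_0|\leq1/L$, we have $|z|\leq1-1/L$ and $|1-z|\leq3/L$. Hence
\[
|S_\rho(z)|\leq\exp\Big(-b\,\frac{1-|z|^2}{|1-z|^2}\Big)\leq e^{-bL/9},
\qquad |z|^N\leq e^{-L},
\qquad |x(z)|,|x'(z)|\leq n\sqrt L.
\]
Thus $|P|\leq2n\sqrt L\,e^{-cL}$ on this disc, where $c:=\min(1,b/9)$. On the disc $|z-z_0|\leq r^2/L$, the trivial bound is $|P|\leq A_1ne^{nr^2/L}=A_1ne^{L/r}$. If $r\geq2/c$ and $n$ is large, Hadamard's three circles theorem gives
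\[
\log|P(z)|\leq-cL/8\quad\text{for}\quad|z-z_0|\leq r/L.
\]

Let $\Gamma$ be the circle $|z-1/4|=3/4$, and let $\omega$ be its harmonic measure at the origin. The density of $\omega$ with respect to arc length is at least $1/10$, and the last disc contains an arc of $\Gamma$ of length $r/L$. Inside the unit disc we also have $|P(z)|\leq A_1/(1-|z|)$. Subharmonicity yields
\[
\log A_0\leq\log|P(0)|\leq\int_\Gamma\log^+\frac{A_1}{1-|z|}\,d\omega(z)-\frac{cr}{80}.
\]
The integral is finite, because $1-|z|$ vanishes on $\Gamma$ only at $z=1$, and only to second order. This is a contradiction once $r$ is large in terms of $c$, $A_0$ and $A_1$.
\end{proof}

The second fact says that a small amount of independent noise, with transfer function $\psi$, cancels the part of the cascade that does not divide $\psi$.

\begin{lemma}\label{lem:cancel}
Let $\psi$ have real coefficients, with $\|\psi\|_{\Hardy^\infty}\leq1$ and $\psi(0)>0$. Let $\rho\in\calM$, $\gamma>0$ and $\sigma'^2\geq\sigma^2+\gamma^2$. There is $\rho'\in\calM$ with $\rho'\leq\rho$ and $|\rho'|\leq-\log\psi(0)$ such that
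\[
\liminf_{m\to\infty}\frac1m\,h\big((X+\sigma S_\rho Z+\gamma\psi Z')_{<m}\big)\geq\bar h(\rho',\sigma)-\log(\sigma'/\sigma).
\]
\end{lemma}

\begin{proof}
Let $\rho':=\min(\rho,\nu_\psi)$, which is even because $\psi$ is real. Write $\psi=S_{\rho'}\varphi$ and $S:=S_{\rho-\rho'}$. Then $\|\varphi\|_{\Hardy^\infty}\leq1$, so $\psi(0)\leq e^{-|\rho'|}$. The measures $\nu_\varphi$ and $\rho-\rho'$ are mutually singular.

The total noise equals $S_{\rho'}\xi$, where $\xi:=\sigma SZ+\gamma\varphi Z'$ is Gaussian with covariance at most $\sigma'^2$ times the identity. By \eqref{eq:hI} and Lemma \ref{lem:basic}(c),
\begin{align*}
h\big((X+S_{\rho'}\xi)_{<m}\big)
&\geq I_m(\rho',\sigma')+h(\xi_{<m})-m|\rho'|\\
&\geq h_m(\rho',\sigma)-mc_{\sigma'}+h(\xi_{<m}).
\end{align*}
Since $c_{\sigma'}-c_\sigma=\log(\sigma'/\sigma)$, it suffices to prove that the prediction error $v_t:={\rm Var}(\xi_t\,|\,\xi_{<t})$ satisfies $\liminf v_t\geq\sigma^2$. We have
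\[
v_t=\min_{p(0)=1}\Big(\sigma^2\|(pS)_{\leq t}\|_2^2+\gamma^2\|(p\varphi)_{\leq t}\|_2^2\Big)\leq\sigma'^2,
\]
where $p$ ranges over real polynomials.

Choose minimizers $p_t$ along a subsequence that attains the lower limit. Each coefficient of $p_tS$ stays bounded. After passing to a further subsequence, $p_t$ converges coefficientwise to a formal series $p$ with $p(0)=1$. By Fatou's lemma, $F:=pS$ and $F_1:=p\varphi$ belong to $\Hardy^2$, and $\sigma^2\|F\|_2^2\leq\liminf v_t$.

The identity $F\varphi=F_1S$ shows that $\nu_F+\nu_\varphi\geq\rho-\rho'$. By mutual singularity, $\nu_F\geq\rho-\rho'$. It follows that $p=F/S$ belongs to $\Hardy^2$ and that $\|F\|_2=\|p\|_2\geq p(0)=1$.
\end{proof}

\subsection{The cascade wastes no information}

The next proposition is the main step. Suppose the first $n$ observations leave uncertainty about the first $n$ digits. This uncertainty perturbs later observations while adding almost no entropy to them. The same holds for a sum of many delayed copies of the perturbation. On short windows, that sum behaves like the Gaussian noise in Lemma \ref{lem:cancel}.

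\begin{proposition}\label{prop:step}
Fix $\sigma>0$. If $\rho\in\calM$ is nonzero and $\bar I(\rho)<H$, then there is $\rho'\in\calM$ with $\rho'\leq\rho$, $|\rho'|<|\rho|$ and $\bar h(\rho')=\bar h(\rho)$.
\end{proposition}

\begin{proof}
Write $S=S_\rho=\sum_js_jz^j$, $a=|\rho|$ and $\eta:=H-\bar I(\rho)>0$. Let $C$ be given by Lemma \ref{lem:sep}, and put $N:=Cn$. We let $n\to\infty$ through the factorials, so that any fixed $m$ eventually divides $N$. Fix $\gamma>0$ and set $\sigma'^2:=\sigma^2+\gamma^2$.

\medskip
\noindent{\it Step 1: the perturbation.} Define
\[
G:=M_{<n}\quad\text{and}\quad U_t:=\sigma\sum_{j<n}s_{n+t-j}Z_j\quad(t\geq0).
\]
Then $(M_{n+t})_{t\geq0}$ is the sum of $U$ and a copy of $M$ that is independent of $(G,U)$. Whenever $M$ is added to a perturbation below, it denotes such an independent copy. By Lemma \ref{lem:basic}(a),
\begin{equation}\label{eq:free}
\Delta_n:=I\big(U;(M+U)_{<2N}\,\big|\,G\big)=h_{n+2N}-h_n-h_{2N}=o(n).
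\end{equation}
Choose integers $k=k(n)\leq n$ tending to infinity so slowly that
\begin{equation}\label{eq:k}
k\Delta_n=o(n)\quad\text{and}\quad k\sum_{j>\sqrt n}s_j^2\to0.
\end{equation}
Set $\delta:=\gamma/\sqrt k$, which is eventually less than $\sigma$, and let
\[
R:=U+\delta SZ'.
\]

We claim that $R_{<N}$ resolves the uncertainty left by $G$. Adding independent noise to $R$ produces $U+\sigma SZ'$. Appending this to $G$ gives the cascade observation, of length $n+N$, of the word $X_{<n}$ followed by zeros. After multiplication by $S^{-1}$, the noise is white with variance $\sigma^2$, and distinct words are at distance at least $n$ by Lemma \ref{lem:sep}. The norm of the noise is $O(\sqrt n)$ with probability tending to one. Fano's inequality therefore gives $H(X_{<n}\,|\,G,R_{<N})=o(n)$.

On the other hand, $H(X_{<n}\,|\,G)\geq\eta n$ by Lemma \ref{lem:basic}(a). Thus $I(U;R_{<N}\,|\,G)\geq\eta n-o(n)$, which means that
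\begin{equation}\label{eq:release}
h(R_{<N}\,|\,G)\geq N(c_\delta-a)+\eta n-o(n).
\end{equation}

\medskip
\noindent{\it Step 2: its average transfer function.} Let $\calF_t$ be generated by $G$ and $R_{<t}$. Let $\iota_t$ be the innovation $R_t-\E[R_t\,|\,\calF_t]$, normalized to have variance one, and define
\[
\psi_t(j):=\delta^{-1}\E[R_{t+j}\,\iota_t]\quad(j\geq0).
\]
The $\iota_t$ are orthonormal, and $\delta\psi_t(0)$ is the standard deviation of the innovation. Hence $h(R_t\,|\,\calF_t)\leq c_\delta+\log\psi_t(0)$.

Let $\calT$ be the set of integers in $[\sqrt n,N)$, and let $\bar\psi(j)$ be the average of $\psi_t(j)$ over $t\in\calT$. Since $\psi_t(0)=O(\sqrt k)$, the terms with $t<\sqrt n$ contribute at most $o(n)$ to $\sum_{t<N}\log\psi_t(0)$. By \eqref{eq:release} and the inequality of arithmetic and geometric means,
\begin{equation}\label{eq:psi0}
\bar\psi(0)\geq\exp\big(-a+\eta/C-o(1)\big).
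\end{equation}

Fix $m$. The sequence $R$ is centered Gaussian when we do not condition on $G$, and $\E U_t^2\leq\sigma^2\sum_{j>t}s_j^2$. By \eqref{eq:k}, uniformly for $t\geq\sqrt n$, the window $R_{[t,t+m)}$ has covariance at most $(1+o(1))\delta^2$ times the identity. Define
\[
D_t:=R_{[t,t+m)}-\E[R_{[t,t+m)}\,|\,\calF_t]
\quad\text{and}\quad
\Sigma_t:=\delta^{-2}\,\E[D_tD_t^\top].
\]
It follows that, uniformly for $t\geq\sqrt n$,
\begin{equation}\label{eq:moments}
\Sigma_t\preceq(1+o(1))\,{\rm Id},\qquad\E\|D_t\|_2^4=O(\delta^4),\qquad|\psi_t(j)|\leq1+o(1).
\end{equation}

Let $\Psi_t$ be the $m\times m$ matrix with entries $\delta^{-1}\E[(D_t)_j\,\iota_{t+i}]$, for $0\leq j,i<m$. Its $(j,i)$ entry is $\psi_{t+i}(j-i)$ if $j\geq i$, and zero otherwise. Bessel's inequality gives $\Sigma_t\succeq\Psi_t\Psi_t^\top$. By convexity, the averages over $t\in\calT$ satisfy $\bar\Sigma\succeq\bar\Psi\bar\Psi^\top$. By \eqref{eq:moments}, $\bar\Psi$ differs by $o(1)$ from the Toeplitz matrix of $\bar\psi$.

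Pass to a subsequence of $n$ along which every $\bar\psi(j)$ converges to some $\psi(j)$, and $\bar\Sigma$ converges to some $\Sigma^{(m)}$ for every $m$. Let $\psi$ denote the series with these coefficients. Its Toeplitz matrices $\Psi^{(m)}$ satisfy
\begin{equation}\label{eq:limit}
\Psi^{(m)}(\Psi^{(m)})^\top\preceq\Sigma^{(m)}\preceq{\rm Id}.
\end{equation}
In particular, $\|\psi\|_{\Hardy^\infty}\leq1$. By \eqref{eq:psi0}, we also have $-\log\psi(0)\leq a-\eta/C$.

\medskip
\noindent{\it Step 3: an upper bound for many copies.} Take $k$ independent copies $(G^i,U^i,R^i)$ of $(G,U,R)$, and independent delays $\tau_i$ that are uniform on $\{0,\dots,2N-1\}$. Let $\calG$ be generated by all the $G^i$ and $\tau_i$, and put
\[
W:=\sum_{i=1}^kz^{\tau_i}R^i\quad\text{and}\quad U^*:=\sum_{i=1}^kz^{\tau_i}U^i.
\]

A delay does not increase the information in \eqref{eq:free}. Indeed, reveal the first $\tau$ digits and noise variables of $M$. They are independent of $(G,U)$, so this can only increase the information, and we obtain
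\[
I\big(U;(M+z^\tau U)_{<2N}\,\big|\,G\big)\leq I\big(U;(M+U)_{<2N-\tau}\,\big|\,G\big)\leq\Delta_n.
\]
Applying \eqref{eq:KV} conditionally on $\calG$ gives $I(U^*;(M+U^*)_{<2N}\,|\,\calG)\leq k\Delta_n$.

Given the delays, $W-U^*$ is $S$ times an independent Gaussian sequence with covariance at most $k\delta^2=\gamma^2$ times the identity. We can therefore add independent noise to turn $M+W$ into $M'+U^*$, where $M'$ is the cascade model with parameter $\sigma'$. By Lemma \ref{lem:basic}(c) and \eqref{eq:k},
\begin{equation}\label{eq:upper}
\begin{split}
h\big((M+W)_{<2N}\,\big|\,\calG\big)
&\leq h_{2N}(\rho,\sigma')+I\big(U^*;(M'+U^*)_{<2N}\,\big|\,\calG\big)\\
&\leq2N\big(\bar h(\rho)+\log(\sigma'/\sigma)\big)+o(n).
\end{split}
\end{equation}

\medskip
\noindent{\it Step 4: a lower bound.} Fix $m$, and expand the left side of \eqref{eq:upper} by the chain rule over the windows $[t,t+m)$, where $m$ divides $t$. We bound each term from below by conditioning on more. First reveal the digits and noise variables of $M$ before time $t$, together with $(z^{\tau_i}R^i)_{<t}$ for every $i$. These determine $(M+W)_{<t}$, and they turn the window of $M$ into a translate of an independent copy of $M_{<m}$. Hence each of the $N/m$ windows with $t<N$ contributes at least $h_m$.

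Now let $N\leq t<2N$. Call copy $i$ {\it active} if $t-\tau_i\in\calT$, and reveal the inactive copies completely. Each value in $\calT$ is taken by $t-\tau_i$ with probability $1/(2N)$. Up to a known vector, the window of $W$ is
\[
\sum_{i\text{ active}}D^i_{t-\tau_i},
\]
a sum of conditionally independent, conditionally centered vectors. Its conditional law is a random measure whose distribution does not depend on $t$.

The conditional covariance of this sum is a sum of $k$ i.i.d.\ random matrices. Its mean is
\[
k\delta^2\,\frac{|\calT|}{2N}\,\bar\Sigma\longrightarrow\frac{\gamma^2}{2}\,\Sigma^{(m)},
\]
and its entries have variance $O(k\delta^4)=O(1/k)$ by \eqref{eq:moments}. The sum of the conditional fourth moments also has mean $O(1/k)$. By Lyapunov's central limit theorem, the conditional law converges weakly, in probability, to the centered Gaussian with covariance $\gamma^2\Sigma^{(m)}/2$.

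Recall that $h(M_{<m}+A)-h_m$ is nonnegative and lower semicontinuous in the law of $A$. Together with \eqref{eq:limit}, this shows that each window with $N\leq t<2N$ contributes at least $\tilde h_m-o(1)$, uniformly in $t$, where
\[
\tilde h_m:=h\big((X+\sigma SZ+2^{-1/2}\gamma\psi Z')_{<m}\big).
\]

\medskip
\noindent{\it Step 5: conclusion.} Compare Step 4 with \eqref{eq:upper}, divide by $N$, and let $n\to\infty$. For every $m$, we get
\[
\frac{h_m+\tilde h_m}{m}\leq2\bar h(\rho)+2\log(\sigma'/\sigma).
\]
Let $m\to\infty$ and apply Lemma \ref{lem:cancel}. It provides $\rho_\gamma\in\calM$ such that
\[
\rho_\gamma\leq\rho,\qquad|\rho_\gamma|\leq a-\eta/C,\qquad\bar h(\rho_\gamma)\leq\bar h(\rho)+3\log(\sigma'/\sigma).
\]
Neither $\eta$ nor $C$ depends on $\gamma$. Since $\rho$ has finite support, the $\rho_\gamma$ have a limit point $\rho'$ in total variation as $\gamma\to0$. By Lemma \ref{lem:basic}(b), it satisfies $\bar h(\rho')=\bar h(\rho)$.
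\end{proof}

We can now remove the entire cascade and obtain an exact formula.

\begin{theorem}\label{thm:cascade}
For every $\rho\in\calM$ and $\sigma>0$,
\[
\bar I(\rho,\sigma)=\min\big(H,\ |\rho|+J(\sigma)\big).
\]
\end{theorem}

\begin{proof}
Since $S_0=1$, we have $\bar h(0)=c_\sigma+J(\sigma)$. The upper bound follows from Lemma \ref{lem:basic} and \eqref{eq:hI}.

Suppose that $\bar I(\rho)<H$. The set of $\rho'\in\calM$ with $\rho'\leq\rho$ and $\bar h(\rho')=\bar h(\rho)$ is compact, so it has an element $\rho_0$ of least mass. We have $\bar I(\rho_0)\leq\bar I(\rho)<H$, and Proposition \ref{prop:step} forces $\rho_0=0$. Hence $\bar h(\rho)=\bar h(0)$, which says that $\bar I(\rho)=|\rho|+J(\sigma)$.
\end{proof}

\begin{remark}
The conclusion of Lemma \ref{lem:sep} can fail for a single beta filter. If $\beta$ is the golden ratio, then $1-z-z^2$ vanishes at $1/\beta$, and different binary words have the same expansion. The infinite cascade has no such arithmetic exceptions. This is why Theorem \ref{thm:cascade} holds for every $\rho$ and every alphabet.
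\end{remark}

\section{Super-resolution above the threshold}
\label{sec:recovery}

\subsection{Preliminaries}

We return to \eqref{eq:model}. The following lemma records the counting bound and the price of the auxiliary observation $Y'=X+\sigma Z'$.

\begin{lemma}\label{lem:aux}
For every $g$ and $\sigma>0$, we have $\calI(g)\leq\min(\calC(g),H)$ and
\[
H-\bar H(X\,|\,Y,Y')\leq\calI(g)+J(\sigma)-I(Y_0';Y).
\]
\end{lemma}

\begin{proof}
Let $T_\Lambda$ be the Toeplitz matrix on $\Lambda$ with symbol $|\hat g|^2$. Since the entries of $X$ are independent and Gaussians maximize entropy,
\[
I(X_\Lambda;Y)\leq I(X_\Lambda;Y\,|\,X_{\Lambda^c})\leq\tfrac12\log\det({\rm Id}+vT_\Lambda).
\]
By Szeg\H{o}'s first limit theorem, the right side is $(\calC(g)+o(1))|\Lambda|$. The bound $\calI(g)\leq H$ is immediate. For the second claim,
\[
I(X_\Lambda;Y'_\Lambda\,|\,Y)=h(Y'_\Lambda\,|\,Y)-|\Lambda|c_\sigma
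\leq|\Lambda|\big(h(Y_0'\,|\,Y)-c_\sigma\big)
=|\Lambda|\big(J(\sigma)-I(Y_0';Y)\big).
\]
After division by $|\Lambda|$, the left side tends to $\bar H(X\,|\,Y)-\bar H(X\,|\,Y,Y')$.
\end{proof}

Combine this lemma with Proposition \ref{prop:transfer} and Theorem \ref{thm:cascade}. For a narrow-band family with capacity $a$ and for every $\sigma>0$, we obtain
\begin{equation}\label{eq:master}
\liminf_{\lambda\to\infty}\big(\calI(g_\lambda)-I(Y_0';Y)\big)\geq\min\big(a,\ H-J(\sigma)\big).
\end{equation}

\subsection{Information rate and recovery}

\begin{theorem}\label{thm:rate}
Let $X$ be an i.i.d.\ field on $\Z^d$ with finitely many real values, mean zero and entropy $H>0$. If $(g_\lambda)$ is narrow-band with capacity $a$, then
\[
\lim_{\lambda\to\infty}\calI(g_\lambda)=\min(a,H).
\]
\end{theorem}

\begin{proof}
The upper bound follows from Lemma \ref{lem:aux}, since $\calC(g_\lambda)\to a$. For the lower bound, drop $I(Y_0';Y)$ from \eqref{eq:master} and let $\sigma\to\infty$, so that $J(\sigma)\to0$.
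\end{proof}

A vanishing conditional entropy rate still allows a short list of candidates that are far from one another. To exclude this, the decoder spends the spare capacity on a sparse signal of its own.

\begin{theorem}\label{thm:all}
Under the assumptions of Theorem \ref{thm:rate}, if $a>H$, then $\calE(g_\lambda)\to0$.
\end{theorem}

\begin{proof}
Let $B$ be an i.i.d.\ field, independent of $X$ and $Z$. Let $B_0=0$ with probability $1-\eta$, and let $B_0$ be uniform on $(\calA-\calA)\setminus\{0\}$ otherwise. Take $\eta>0$ so small that $H+H(B_0)<a$. The decoder generates $B$ and forms
\[
\tilde Y:=Y+g_\lambda*B=g_\lambda*\tilde X+Z,\quad\text{where}\quad\tilde X:=X+B.
\]
The field $\tilde X$ is i.i.d., with mean zero and entropy less than $a$. The narrow-band limit does not depend on the variance, so Theorem \ref{thm:rate} applies to $\tilde X$ and gives $\bar H(\tilde X\,|\,\tilde Y)\to0$.

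Let $\calD$ be generated by $\tilde Y$ and $B_{<0}$. By \eqref{eq:past},
\[
H(B_0\,|\,\calD)=\bar H(B\,|\,\tilde Y)\leq\bar H(\tilde X\,|\,\tilde Y)+H(B_0\,|\,\tilde X_0).
\]
Given $\tilde X_0$, the variable $B_0$ is independent of $\calD$. The last term therefore equals $H(B_0\,|\,\tilde X_0,\calD)$, and we conclude that $I(B_0;\tilde X_0\,|\,\calD)\to0$.

Let $\pi$ be the conditional law of $\tilde X_0$ given $\calD$, and let $K_x$ be the law of $B_0$ given $\tilde X_0=x$. The conditional law of $B_0$ given $\calD$ is $K:=\sum_x\pi(x)K_x$. Pinsker's inequality gives $\E\sum_x\pi(x)\|K_x-K\|_1\to0$, and hence
\[
\E\sum_{x,x'}\pi(x)\pi(x')\|K_x-K_{x'}\|_1\to0.
\]
For $x\in\calA$, the support of $K_x$ is exactly $x-\calA$. These laws are therefore distinct, and they do not depend on $\lambda$. It follows that $\E[\pi(x)\pi(x')]\to0$ for distinct $x,x'\in\calA$.

The decoder outputs a sample $\hat X$ from $\pi$. The probability that $\hat X$ and $\tilde X_0$ are distinct elements of $\calA$ tends to zero. Each of them lies outside $\calA$ with probability at most $\eta$, and $\P(\tilde X_0\neq X_0)=\eta$. Thus $\P(\hat X\neq X_0)\leq3\eta+o(1)$. A randomized decoder cannot outperform the best deterministic one, and $\eta$ can be taken arbitrarily small.
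\end{proof}

\section{A general principle}
\label{sec:principle}

Theorem \ref{thm:all} and its converse, Theorem \ref{thm:nothing} below, give a single rule for narrow-band systems. The critical noise level is found by solving $\calC(g)=H$. The shape of the blur and the spacing of the alphabet play no further role. We illustrate the rule in four settings.

\begin{enumerate}[(a)]
\item (Ideal low-pass filter). For \eqref{eq:ideal} with $\epsilon=\exp(-a\lambda^d)$, the threshold is $a=H$. With $K$ equally likely levels, the critical noise is $K^{-(1+o(1))\lambda^d}$. In one dimension, each unit of super-resolution factor thus costs $20\log_{10}2\approx6.02$ dB for a uniform binary signal.

\item (Gaussian blur). Let $d=1$ and $\hat g(\theta)=\epsilon^{-1}e^{-\lambda^2\theta^2}$ for $|\theta|\leq1/2$. If $\ell:=\log(1/\epsilon)$ is proportional to $\lambda^{2/3}$, the family is narrow-band, and
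\[
\calC(g)=\int(\ell-\lambda^2\theta^2)_+\,d\theta+o(1)=\frac{4\ell^{3/2}}{3\lambda}+o(1).
\]
The critical noise satisfies $\log(1/\epsilon)\sim(3H\lambda/4)^{2/3}$.

\item (Finitely many Fourier coefficients). Let $\mu=\sum_{n<N}X_n\delta_{n/N}$. We observe $N^{-1/2}\hat\mu(k)+\epsilon\zeta_k$ for $|k|\leq N/(2\lambda)$, where $\zeta$ is the unitary discrete Fourier transform of real white noise and $\epsilon=e^{-a\lambda}$. If $a>H$, the expected fraction of wrong amplitudes can be made to vanish as $N\to\infty$ and then $\lambda\to\infty$.

To see this, choose smooth even functions $\hat g_\lambda\geq0$, bounded by \eqref{eq:ideal}, whose limiting capacity exceeds $H$. Multiply the $k$-th measurement by $\epsilon\hat g_\lambda(k/N)$, invert the transform, and add Gaussian noise with the complementary spectrum. This produces the cyclic version of \eqref{eq:model}. Since $g_\lambda\in\ell^1$, any fixed window of it converges in total variation, jointly with $X_0$, to the corresponding window of $Y$. By martingale convergence, decoders that use finite windows approach the error $\calE(g_\lambda)$, so Theorem \ref{thm:all} applies.

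\item (Faster-than-Nyquist signaling). Sending $\pm1$ symbols on sinc pulses at $\lambda$ times the Nyquist rate \cite{Mazo} leads to \eqref{eq:ideal} with $d=1$ and ${\rm SNR}=\epsilon^{-2}$. It is known that this approaches the Gaussian rate when $\lambda\to\infty$ at fixed SNR \cite{YC}. Theorem \ref{thm:rate} treats the regime in which $\log{\rm SNR}$ is proportional to $\lambda$. The number of bits per Nyquist interval is then
\[
(1+o(1))\min\big(\lambda,\ \tfrac12\log_2(1+{\rm SNR})\big).
\]
Hence binary signaling attains Shannon's capacity, to leading order, at the smallest symbol rate that could carry it.
\end{enumerate}

\section{Fundamental limits below the threshold}
\label{sec:lower}

When $a<H$, the counting bound and Fano's inequality show that a positive fraction of the entries is lost. The exact formula of Theorem \ref{thm:cascade} gives much more. Although the data carry about $a$ nats per sample, they reveal asymptotically nothing about any individual entry.

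\begin{theorem}\label{thm:nothing}
Under the assumptions of Theorem \ref{thm:rate}, if $a<H$, then
\[
I(X_0;Y)\to0\quad\text{and}\quad\calE(g_\lambda)\to1-\max_x\P(X_0=x).
\]
\end{theorem}

\begin{proof}
Fix $\sigma$ so large that $a\leq H-J(\sigma)$. Since $\calI(g_\lambda)\to a$, inequality \eqref{eq:master} implies $I(Y_0';Y)\to0$. Let $p$ be the law of $X_0$, let $\pi$ be its conditional law given $Y$, and let $\phi$ be the density of $\sigma Z_0'$. By Pinsker's inequality,
\[
\E\,\Big\|\sum_{x\in\calA}\big(\pi(x)-p(x)\big)\phi(\cdot-x)\Big\|_{L^1(\R)}\to0.
\]
The finitely many translates $\phi(\cdot-x)$ are linearly independent, so $\E\|\pi-p\|_1\to0$. Both claims follow, because $I(X_0;Y)=H-\E H(\pi)$ and $\calE(g_\lambda)=1-\E\max_x\pi(x)$.
\end{proof}

Linear reconstruction fails on both sides of the threshold. The Wiener filter, which is the best linear estimator of $X_0$, has mean square error
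\[
\int_{\T^d}\frac{v}{1+v|\hat g_\lambda(\theta)|^2}\,d\theta.
\]
This tends to the prior variance $v$ for every narrow-band family, since $\hat g_\lambda\to0$ in measure. The recovery in Theorem \ref{thm:all} is therefore due entirely to the discreteness of the signal.

\end{document}
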